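\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{flushleft}\Large\textbf{Constraining Red-shift Parametrizations in Brans-Dicke Theory: An Exact Threshold for Open Confidence Contours}\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Open confidence contours have been reported for the Linear, CPL and JBP dark energy parametrizations in Brans-Dicke theory. A plot over a finite range cannot show whether a contour is really open. We settle the question on the whole $(w_0,w_1)$ plane for a flat universe, with the scalar field obeying its own equation of motion. We classify the limits of the expansion history as $(w_0,w_1)\to\infty$ and prove that their best fit, $\chi^2_\infty$, is a sharp threshold: contours close below it and are open above it. For the twelve-point Stern data the threshold is below $13.2$. For the DESI DR2 BAO data and a massless scalar, the contours close up to $\chi^2=82$ ($6.9\sigma$) for Linear and CPL, and up to $\chi^2=58$ ($5.2\sigma$) for JBP. This holds for every positive Brans-Dicke parameter and all scalar initial data, with no prior on $H_0$, $\Omega_m$ or the sound horizon. Under the Cassini bound we enclose the $99\%$ region in an explicit triangle. With a quadratic potential of free amplitude, the same data allow the entire plane at $\chi^2=12$. All results are analytic.
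\end{abstract}

{\small\noindent Pacs no : 04.50.Kd, 95.36.+x, 98.80.Es}

\section{Introduction}

Brans-Dicke (BD) theory \cite{BD} replaces the inverse of Newton's constant by a scalar field $\phi$, whose coupling is set by one number $\omega\equiv\omega_{BD}$. For a light field the Cassini experiment requires $\omega>4\times10^4$ \cite{Cassini}. A massless field of this kind cannot accelerate the expansion, so a dark energy (DE) component is still needed.

We describe DE as a fluid with the equation of state (EoS)
\begin{equation}\label{eos}
w(z)=w_0+w_1q(z),\qquad q(z)=\frac{z}{(1+z)^n},\qquad n=0,1,2,\dots
\end{equation}
The first three members of this family are in common use.

{\bf 1. Linear parametrization} ($n=0$) \cite{Cooray}: $q$ increases without bound.

{\bf 2. CPL parametrization} ($n=1$) \cite{CPL}: $q$ increases towards $1$.

{\bf 3. JBP parametrization} ($n=2$) \cite{JBP}: $q$ increases up to $z=1$ and then decreases.\\

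Biswas and Debnath \cite{BiswasDebnath} fitted these three models in BD theory. They imposed $\phi\propto a^{1/2}$, fixed the density parameters, and found that their $66\%$, $90\%$ and $99\%$ contours did not close in the plotted range. They concluded that the allowed regions are infinite and attributed this to the scalar field. They also found a preference for a negative EoS.

Other studies solve the scalar equation numerically and constrain the coupling \cite{Avilez,Joudaki}, or compare scalar-tensor models with the DESI contours \cite{Adam}. The extent of those contours is an issue in Einstein gravity too. The CPL posterior from the DESI DR2 baryon acoustic oscillation (BAO) data \cite{DESI} is cut by the prior $w_1>-3$, and has been recomputed in wider boxes \cite{OColgain,WangMota}. With $w_0\in[-15,20]$ and $w_1\in[-30,10]$, Wang and Mota obtain $w_0=-0.17\pm0.44$ and $w_1=-2.8\pm1.6$. Profile likelihoods are given in \cite{Herold}, and the effect of priors is examined in \cite{Patel,Layton}. These computations explore bounded parts of the plane. Akarsu et al.\ \cite{Akarsu} classify CPL histories analytically at finite parameter values. To our knowledge, the limits at infinity have not been classified, and boundedness of the regions has not been proved in either theory.

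Several ideas that we use come from other fields. Unbounded confidence sets are familiar in statistics \cite{Gleser}, and a profile likelihood that levels off is a standard sign of them \cite{Raue}. The description of a model by its limits at infinite parameter values appears in \cite{Csiszar,Transtrum}. Inequalities between distances derived from energy conditions appear in \cite{Visser}, and are applied to BAO in \cite{Lewis}.\\

Our aim is to decide when the contours are open. Section \ref{basic} puts the BD equations in a form that stays under control for arbitrarily large $|w|$. Section \ref{data} proves the threshold theorem and applies it to the Stern and DESI data. Section \ref{potential} treats the quadratic potential, and Section \ref{summary} is a summary.

\section{Basic Equations for Brans-Dicke Cosmology}\label{basic}

We take a flat expanding universe, $\omega>0$, $\phi>0$, and $V=V_0\phi^\nu$ with $V_0\ge0$ and fixed $\nu\ge0$. With $f=\dot\phi/\phi$, the field equations are \cite{BD,BiswasDebnath}
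\begin{align}
H^2+Hf-\frac{\omega}{6}f^2&=\frac{8\pi\rho}{3\phi}+\frac{V}{6\phi},\label{f1}\\
2\dot H+3H^2&=-\frac{8\pi p}{\phi}-\frac{\omega}{2}f^2-2Hf-\frac{\ddot\phi}{\phi}+\frac{V}{2\phi},\label{f2}\\
(2\omega+3)(\ddot\phi+3H\dot\phi)&=8\pi(\rho-3p)+(2-\nu)V.\label{f3}
\end{align}
Adding three times (\ref{f1}) to (\ref{f2}) gives
\begin{equation}\label{aux}
\frac{2}{a^3}\frac{d}{dt}(a^3H\phi)=8\pi(\rho-p)+V-(\ddot\phi+3H\dot\phi).
\end{equation}
The pressure cancels between (\ref{aux}) and (\ref{f3}):
\begin{equation}\label{charge}
\frac{d}{dt}\left[a^3\phi\,(3H-\omega f)\right]=a^3\left[8\pi\rho+\tfrac12(1+\nu)V\right].
\end{equation}
First integrals of this type are classical for constant $w$ \cite{Gurevich}. Here the absence of $p$ is what allows us to send $w$ to infinity.

Define
\[
\epsilon=\frac1{\sqrt{6\omega+9}},\qquad \kappa=1-9\epsilon^2=\frac{2\omega}{2\omega+3},\qquad \beta=\frac{3\epsilon}{\kappa},\qquad W=\epsilon a^3\phi\,(3H-\omega f).
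\]
Let $u=\ln(1+z)=-\ln a$, and let a prime denote $d/du$. We label points by $u$ or $z$ as convenient. Write the densities of matter, radiation and DE, multiplied by $8\pi\kappa/3$, as $Ma^{-3}$, $Ra^{-4}$ and $X$. Put
\[
U=\kappa V/6=U_0\phi^\nu,\qquad S=Ma^{-3}+Ra^{-4}+X+U .
\]
The left side of (\ref{f1}) equals $H^2/\kappa-(3H-\omega f)^2/6\omega$. Hence
\begin{equation}\label{system}
H^2=\frac S\phi+\frac{W^2}{a^6\phi^2},\qquad
W'=-\beta a^3\,\frac{S+\nu U}{H},\qquad
\frac{\phi'}{\phi}=2\beta\left(\frac{W}{a^3\phi H}-3\epsilon\right).
\end{equation}
Conversely, differentiating (\ref{f1}) and using (\ref{charge}) with energy conservation returns (\ref{f2}), and then (\ref{aux}) returns (\ref{f3}). So (\ref{system}) is equivalent to the field equations.

Conservation of DE gives
\begin{equation}\label{X}
\ln X=\ln X(0)+3(1+w_0)u+3w_1g(u),\qquad g(u)=\int_0^uq\,du .
\end{equation}
Thus $\ln X$ is an arbitrary element of the space ${\cal L}={\rm span}\{1,u,g\}$.

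By (\ref{system}), $W$ decreases with $u$, and
\begin{equation}\label{bounds}
\left|\frac{\phi'}{\phi}\right|\le\gamma\equiv\frac{6\epsilon}{1-3\epsilon},\qquad |W'|\le(1+\nu)\beta a^3\sqrt{\phi S}.
\end{equation}
The first bound is the known speed limit of the scalar field (compare \cite{Damour}). For $\omega\ge4\times10^4$ we have $\gamma<0.0124$. When $M>0$ the system is smooth, and (\ref{bounds}) shows that every solution exists for all real $u$. A common rescaling of $\phi$, $W$ and $S$ leaves $H$ unchanged, so we may set $\phi(0)=1$.

\begin{lemma}\label{wall}
Fix $\omega$. Consider a sequence of solutions with $|\ln M_k|$, $R_k$, $U_{0,k}$ and $|\ln\phi_k(0)|$ bounded, and intervals $I_k$ inside a fixed compact set.

(a) If $X_k$ is uniformly bounded on $I_k$, so is $W_k'$.

(b) If $\int_{I_k}\sqrt{X_k}\,du\to\infty$, the larger of the values of $|W_k|$ at the ends of $I_k$ tends to infinity.
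\end{lemma}

\begin{proof}
Part (a) follows from (\ref{bounds}). For (b), suppose the end values are bounded along a subsequence. By monotonicity $W_k$ is bounded on $I_k$. Since $S_k$ has a positive lower bound, $H_k\le C\sqrt{S_k}$ there. Then $-W_k'\ge\sqrt{X_k}/C'$, and integration gives a contradiction.
\end{proof}

We need one more identity, for $V=0$. Eliminating $\ddot\phi$ gives the usual acceleration equation \cite{Hrycyna},
\[
-2\dot H=\frac{8\pi\left[(2\omega+4)\rho+2\omega p\right]}{(2\omega+3)\phi}+\omega f^2-4Hf .
\]
Eliminate $\rho$ by (\ref{f1}) and complete the square:
\[
-2\dot H-3H^2=\frac{8\pi\kappa p}{\phi}+\frac{H^2}{\omega+1}+\frac{\omega(\omega+1)}{2\omega+3}\left(f-\frac{H}{\omega+1}\right)^2 .
\]
Put $B=a^3H^2$ and $\xi=a^3X$. The left side is $B'/a^3$, and radiation has non-negative pressure. Every solution with $V=0$ therefore obeys
\begin{equation}\label{mono}
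B'\ge\xi'/\phi,\qquad \xi'=3w\xi,\qquad \xi\le\phi B .
\end{equation}
These relations also hold in Einstein gravity, with $\phi=1$.\\

{\bf The power-law ansatz.} If $\phi\propto a^\alpha$, then $f=\alpha H$. For the values $\alpha=0.5$ and $\omega=86720.9$ of \cite{BiswasDebnath}, the left side of (\ref{f1}) is about $-3612H^2$. The curvature term included there, about $2\times10^{-4}H_0^2$, cannot make it positive. The equations fitted in that paper have $\alpha(1+z)$ in place of $\alpha H$. Its contours therefore do not describe solutions of BD theory, and we make no use of its best fits.

\section{Fitting with Observational Data}\label{data}

A \emph{model} is a solution of (\ref{system}) and (\ref{X}) with $\phi(0)=1$. Besides $w_0$ and $w_1$, its free parameters are $M>0$, $R\ge0$, $X(0)>0$ and $W(0)\in\mathbb R$. The amplitude $U_0$ is either set to zero (the massless theory) or left free in $[0,\infty)$.

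The \emph{data vector} of a model consists of finitely many values of
\[
D_H(z)=\frac1{H(z)},\qquad D_M(z)=\int_0^z\frac{dz'}{H(z')},\qquad z\ge0 .
\]
We call a redshift \emph{radial} if $D_H$ is used there. We let $\chi^2$ be any continuous function, with values in $[0,\infty]$, on data vectors with non-negative entries. This covers Gaussian likelihoods for $H(z)$, BAO, the distance to last scattering, and supernova moduli with a calibration error included in the covariance.

Let ${\cal C}(c)$ be the set of $(w_0,w_1)$ for which some model has $\chi^2\le c$. Let ${\cal C}_\mu(c)$ be the same set with the restriction $M\ge\mu>0$, which only keeps the matter density away from zero. A contour is \emph{closed} if its region is bounded and \emph{open} otherwise.

For $N$ Gaussian measurements, $\chi^2$ of the true model has $N$ degrees of freedom. So ${\cal C}(c)$ contains the true $(w_0,w_1)$ with probability at least $P(\chi^2_N\le c)$. The confidence levels we quote have this meaning. Contours defined by $\Delta\chi^2$ correspond to $c=\chi^2_{\min}+\Delta\chi^2$.

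\subsection{Constraining Tool : The Threshold $\chi^2_\infty$}

We have $g''=[1-(n-1)z]/(1+z)^n$. By Rolle's theorem a non-zero $\ell\in{\cal L}$ has at most two real zeros for $n\le1$, and at most three for $n\ge2$, counted with multiplicity. We assume:

\medskip
(G) No non-zero $\ell\in{\cal L}$ has three zeros, counted with multiplicity, at radial redshifts.
\medskip

\noindent This is automatic for Linear and CPL. For $n\ge2$ it fails only when one of finitely many non-trivial analytic functions of the redshifts vanishes, which is a set of measure zero.

Take $\ell\in{\cal L}$ that is negative somewhere, and let $J$ be a component of the interior of $\{\ell\le0\}\subset\mathbb R$. Then $\ell$ changes sign at each finite end of $J$. Inside $J$ it has at most one zero $d$, and $\ell''(d)<0$. A \emph{limit history} is a function $H$ with the following properties.
\begin{enumerate}
\item[(i)] On $J\setminus\{d\}$ it comes from a solution of (\ref{system}) with $X=0$ and $M>0$. At $d$, if present, $\phi$ is continuous and $W$ drops by some $\Delta\in[0,\infty)$.
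\item[(ii)] Outside $\bar J$, $H=\infty$.
\item[(iii)] At each zero $b$ of $\ell$ in $\bar J$, including $d$, the value $H(b)$ is arbitrary subject to $\min\{H(b-),H(b+)\}\le H(b)\le\infty$.
\end{enumerate}
We call the drop at $d$ a \emph{kick}. It is the trace left by a brief burst of DE, which changes the velocity of the scalar field by a finite amount. Define
\begin{equation}
\chi^2_\infty=\inf\{\chi^2(H):H\text{ is a limit history}\}.
\end{equation}
Let $\chi^2_0\ge\chi^2_\infty$ be the infimum over ordinary solutions with $X=0$.

\begin{theorem}\label{threshold}
Fix $\omega>0$ and $n\ge0$, and assume (G).

(a) If $c<\chi^2_\infty$, then ${\cal C}_\mu(c)$ is bounded for every $\mu>0$.

(b) If $c>\chi^2_\infty$, then ${\cal C}_\mu(c)$ is unbounded for all sufficiently small $\mu$.

(c) If $c>\chi^2_0$, then ${\cal C}_\mu(c)$ is the whole plane for all sufficiently small $\mu$.
\end{theorem}

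\begin{proof}[Proof of (a)]
Take models with $M_k\ge\mu$, $\chi^2\le c$ and $(w_0,w_1)\to\infty$. We show that, along a subsequence, their data vectors converge to a point in the closure of the data vectors of limit histories. This gives $\chi^2_\infty\le c$. We pass to subsequences freely.

By (\ref{bounds}), $\ln\phi_k$ converges locally uniformly. Also $1/H_k$ is locally uniformly bounded, so the distances $D_M$ converge whenever $1/H_k$ converges almost everywhere. By Helly's selection theorem the monotone functions $W_k$ converge pointwise to some $W$ with values in $[-\infty,\infty]$. The set $I$ where $W$ is finite is an interval, and $H_k\to\infty$ off $I$.

Suppose first that one of $M_k,R_k,U_{0,k}$ diverges, or that $I$ has at most one point. Then all entries of the data vector tend to zero, except possibly $D_H$ at one radial point $b$. The zero vector is approached by solutions with $X=0$ and $M\to\infty$. In the remaining case $g''(b)\ne0$ by (G). The difference between $g$ and a short chord then gives an arbitrarily short $J$ around $b$, and $M$ can be chosen to match $H(b)$.

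Otherwise $M_k,R_k,U_{0,k}$ converge and $I$ has interior. Fix a norm on ${\cal L}$ and put $N_k=\|\ln X_k\|$. Then $N_k\to\infty$, and
\begin{equation}\label{direction}
N_k^{-1}\ln X_k\to\ell\ne0
\end{equation}
locally uniformly with all derivatives. So $X_k\to0$ where $\ell<0$ and $X_k\to\infty$ where $\ell>0$, locally uniformly in both cases.

By Lemma \ref{wall}(b), $\ell\le0$ on $I$. Hence $I\subset\bar J$ for a component $J$ as above, and (ii) holds. By Lemma \ref{wall}(a), on each component of $J\setminus\{d\}$ the limit $W$ is either finite throughout or infinite throughout. Where it is finite, continuous dependence shows that the limit solves (\ref{system}) with $X=0$. As $W$ is monotone, (i) holds, possibly with $\Delta=\infty$.

Condition (iii) matters only at a radial zero $b\in\bar J$ at which $H_k(b)$ stays bounded. Then $X_k(b)$ and $W_k(b)$ are bounded. By (G), $b$ is a simple zero or $b=d$. So $\ln X_k$ is monotone or concave on a fixed neighbourhood of $b$. In either case $X_k\le X_k(b)$ on one half of that neighbourhood, which we may take to be the same half for all $k$. By Lemma \ref{wall}(a), $W$ is continuous at $b$ from that side. Since $X_k(b)\ge0$, the limit of $H_k(b)$ is at least the limit of $H$ from that side. This is (iii).

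Finally, the data vector of a history with $\Delta=\infty$ is a limit of those with finite $\Delta$. Keep the finite side fixed and let $\Delta$ grow. By (\ref{bounds}), $H\to\infty$ on the other side.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
For (c), take a solution with $X=0$ and $\chi^2<c$. For any given $(w_0,w_1)$, keep its other parameters and let $X(0)\to0$.

For (b), take a limit history with $\chi^2<c$. By (c) we may assume that $\ell$ is not constant. By continuity of $\chi^2$ we may assume that $\Delta>0$ if $d$ is present, and that at each radial zero $b\in\bar J$
\[
H(b)^2=\min\{H(b-),H(b+)\}^2+x_b/\phi(b),\qquad 0<x_b<\infty .
\]
We set $\ln X_k=k\ell+\lambda_k$, with $\lambda_k$ affine in $u$ and of size $o(k)$. Then $(w_0,w_1)\to\infty$. We keep $M,R,U_0$ and the values of $(\phi,W)$ at one point of $J\setminus\{d\}$. By Lemma \ref{wall}(b), $H_k\to\infty$ outside $\bar J$.

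\emph{No kick.} Choose a fixed $\lambda$ with $\lambda(b)=\ln x_b$ at the radial ends of $J$. Then $X_k\le e^\lambda$ on $\bar J$ and $X_k\to0$ in $J$. By Lemma \ref{wall}(a) and continuous dependence, $(\phi_k,W_k)$ converges locally uniformly on $\bar J$. The data vectors converge as required.

\emph{A kick at $d$.} Now $\ell$ has at most one other zero $b$, which is simple. By (G), $b$ and $d$ are not both radial. Let $\lambda$ depend on a parameter $t$:
\[
\lambda=\begin{cases}
\ln x_d\pm t(u-d),\quad 0\le t\le k^{3/4},&\text{if $d$ is radial},\\
\ln x_b+t\,\dfrac{u-b}{d-b},\quad 0\le t\le k^{1/4},&\text{if $b$ is radial},\\
t,\quad 0\le t\le k^{1/4},&\text{otherwise}.
\end{cases}
\]
In the first case choose the sign so that $\lambda\le\ln x_d$ on the side of $d$ where $H$ has the smaller limit.

Let $I_k=[d-k^{-1/8},d+k^{-1/8}]$. Since $\ell''(d)<0$, we have $X_k\to0$ on compact subsets of $J$ with $I_k$ removed, uniformly in $u$ and $t$. The drop of $W_k$ across $I_k$ is continuous in $t$. At $t=0$ it tends to zero, by Lemma \ref{wall}(a). At the largest $t$, $\ln X_k\ge\frac12k^{1/4}$ on a subinterval of length $k^{-1/2}$ for large $k$, so the drop tends to infinity by Lemma \ref{wall}(b). We can therefore choose $t=t_k$ to make the drop equal to $\Delta$. The change of $\phi_k$ across $I_k$ tends to zero, so the solutions converge to the given history on both sides of $d$.

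At a radial zero, $X_k$ has the prescribed value $x_d$ or $x_b$. It does not exceed that value on the chosen side of $d$, or just inside $J$ at $b$. Lemma \ref{wall}(a) then gives the correct limit of $H_k$ at that point.

In all cases the rescaling to $\phi_k(0)=1$ changes $M$ by a factor bounded above and below, by (\ref{bounds}). So the models satisfy $M\ge\mu$ for some $\mu>0$.
\end{proof}

For Linear and CPL, $g$ is strictly convex. The limit histories then have either an arbitrary interval $J$ and no kick, or $J=\mathbb R$ and one kick at an arbitrary point. This list does not involve $g$. Hence \emph{the Linear and CPL parametrizations have the same threshold for every data set}.

\subsection{Analysis with $H(z)$-$z$ (Stern) Data}

We use the twelve points of \cite{Stern} as tabulated in \cite{BiswasDebnath}, with $V=0$ and $\omega\ge4\times10^4$. Place a kick at $z=0.27$, taking for $\ell$ the tangent to $g$ there minus $g$. For JBP, $\ell$ decreases on $0.27<z<3.7$. So in all three cases $J$ contains every data point and $d$ is the only radial zero, which is all that the proof of (b) needs from (G).

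In units of km\,s$^{-1}$Mpc$^{-1}$ choose $M=1780$, $R=0$, $\phi(d)=1$, $W(d+)=0$ and $W(d-)=\sqrt{1850}$. By (\ref{bounds}), to within $0.5\%$,
\begin{equation}\label{witness}
\frac{H^2}{(1+z)^3}=\begin{cases}1780+1850(1+z)^3,&0\le z<0.27,\\ 1780,&0.27<z\le1.75.\end{cases}
\end{equation}
Since $H(d+)=60.4$, rule (iii) permits $H(d)=77$.

\begin{center}\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|cccccccccccc|}
\hline
$z$&0&0.1&0.17&0.27&0.4&0.48&0.88&0.9&1.3&1.43&1.53&1.75\\\hline
$H_{obs}$&73&69&83&77&95&90&97&117&168&177&140&202\\
error&8&12&8&14&17.4&60&40.4&23&17.4&18.2&14&40.4\\
model&60.2&75.1&87.2&77&69.9&76.0&108.8&110.5&147.2&159.8&169.8&192.4\\\hline
\end{tabular}
\end{center}
{\bf Table 1:} The Stern data and the history (\ref{witness}).\\

The squared residuals in Table 1 sum to $12.3$. A $0.5\%$ change of the predictions moves $\sqrt{\chi^2}$ by less than $0.125$. Therefore
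\[
\chi^2_\infty<13.2 .
\]
The $66\%$ level for twelve points is $c=13.4$. With these data and free nuisance parameters, the $66\%$, $90\%$ and $99\%$ regions are thus unbounded for all three parametrizations. The best Einstein-de Sitter curve has $\chi^2\approx35$, so testing that curve alone would have missed this.

\subsection{Analysis with DESI BAO Data}

DESI DR2 provides thirteen distance measurements \cite{DESI}. We measure lengths in units of the sound horizon $r_d$. This loses nothing, because $(H,W,S)\to(sH,sW,s^2S)$ is a symmetry of (\ref{system}).

We need only five of the measurements, which are mutually independent in the DESI likelihood. Put
\[
K(z)=(1+z)^{3/2}D_H(z)=B^{-1/2},\qquad K_i=K(z_i)\quad(i=1,\dots,4).
\]
At $z_0=0.295$ the measured quantity is $D_V=(zD_M^2D_H)^{1/3}$. A constant $K$ would give $D_V=vK$, where
\[
v=\left[4z_0\left(1-(1+z_0)^{-1/2}\right)^2(1+z_0)^{-3/2}\right]^{1/3}=0.22748 .
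\]
We define $K_0=D_V(z_0)/v$. It lies between the minimum and the maximum of $K$ on $[0,z_0]$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$i$&$z_i$&Measurement&$\hat K_i\pm s_i$\\\hline
0&0.295&$D_V=7.942\pm0.075$&$34.913\pm0.330$\\
1&0.510&$D_H=21.863\pm0.425$&$40.567\pm0.789$\\
2&0.706&$D_H=19.455\pm0.330$&$43.351\pm0.735$\\
3&0.934&$D_H=17.641\pm0.193$&$47.447\pm0.519$\\
4&2.330&$D_H=8.632\pm0.101$&$52.454\pm0.614$\\\hline
\end{tabular}
\end{center}
{\bf Table 2:} The five DESI DR2 measurements used in the proofs.\\

The full $\chi^2$ is at least $\sum_i(K_i-\hat K_i)^2/s_i^2$. Suppose a model has $\sum c_iK_i\le0$ while $\sum c_i\hat K_i>0$. By the Cauchy-Schwarz inequality, the terms with $c_i\ne0$ contribute at least $(\sum c_i\hat K_i)^2/\sum c_i^2s_i^2$. This gives Table 3.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$K_0\ge K_1$&$K_0\ge K_2$&$K_1\ge K_3$&$K_2\ge K_4$&$K_3\ge K_4$&$3K_1+K_2\ge4K_3$\\\hline
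43.7&109&53&90&38.7&58.5\\\hline
\end{tabular}
\end{center}
{\bf Table 3:} Lower bounds on $\chi^2$. Bounds involving disjoint sets of points add.

\begin{theorem}\label{closed}
Let $V=0$ and use the DESI DR2 BAO data. Then ${\cal C}(82)$ is bounded for Linear and CPL, and ${\cal C}(58)$ is bounded for JBP. For any $\omega_*>0$ the bound is uniform in $\omega\ge\omega_*$. The regions are also bounded in Einstein gravity.
\end{theorem}

\begin{proof}
Suppose there are models with $\omega_k\ge\omega_*$, $\chi^2\le c\le82$ and $(w_0,w_1)\to\infty$. Along a subsequence, (\ref{direction}) holds and each $K_i$ converges to a positive limit, which we again call $K_i$. By (\ref{bounds}), $\ln\phi_k$ is uniformly bounded on $[0,z_4]$. The inequality $\xi\le\phi B$ then bounds $X_k(z_i)$, so
\begin{equation}\label{neg}
\ell(z_i)\le0,\qquad i=1,\dots,4 .
\end{equation}

Let $\Sigma=\{z\in[0,z_4]:\ell\ge0,\ \ell'\le0\}$. On a compact interval disjoint from $\Sigma$ we have $\max(-\ell,\ell')\ge\eta$ for some $\eta>0$. For large $k$, at each point of that interval either $w_k>0$ or $|w_k|X_k\le CN_ke^{-\eta N_k/2}$. By (\ref{mono}), $B_k'\ge-o(1)$ uniformly there. Consequently:
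\begin{itemize}
\item if $1\le i<j$ and $[z_i,z_j]$ misses $\Sigma$, then $K_i\ge K_j$;
\item if $j\ge1$ and $[0,z_j]$ misses $\Sigma$, then $K_0\ge K_j$.
\end{itemize}

If $\ell$ is constant, it is negative and $\Sigma$ is empty. Otherwise $\ell$ decreases strictly on each component of $\{\ell'\le0\}$. Each such component therefore contains at most one component of $\Sigma$, on which $\ell>0$ except possibly at the right end. By (\ref{neg}), every component of $\Sigma$ lies in one of $[0,z_1]$, $(z_1,z_2]$ and $(z_2,z_4]$.

Suppose $\Sigma$ has at most one component. There are three cases.
\begin{itemize}
\item If $\Sigma\subset[0,z_1]$, then $K_2\ge K_4$, so $c\ge90$.
\item If $\Sigma\subset(z_1,z_2]$, then $K_0\ge K_1$ and $K_3\ge K_4$, so $c\ge82.4$.
\item If $\Sigma\subset(z_2,z_4]$, then $K_0\ge K_2$, so $c\ge109$.
\end{itemize}
Each contradicts $c\le82$. For Linear and CPL, $\ell'$ is monotone, so no other case occurs.

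For JBP, $\Sigma$ may have two components. The first is then $[0,b]$ with $b\le z_1$, and the second lies in $z>1$. If $b=z_1$, then $\ell>0$ on $[0,z_0]$, which forces $K_0=0$, a contradiction. If $b<z_1$, then $[z_1,z_3]$ misses $\Sigma$. So $K_1\ge K_2\ge K_3$ and $c\ge58.5$.
\end{proof}

No lower bound on $M$ was used. For thirteen points, the tail probabilities at $c=82$ and $c=58$ are $4.6\times10^{-12}$ and $1.2\times10^{-7}$, beyond $6.9\sigma$ and $5.2\sigma$. Section \ref{potential} shows that $\chi^2_{\min}<12$ when $\omega\ge4\times10^4$. In that range the contours close at least up to $\Delta\chi^2=70$ and $46$, respectively.

\subsection{Explicit Bounds on the EoS Parameters}

Let $q_*=q(z_1)$. Let $q_-$ and $q_+$ be the averages of $q$ with respect to $u$ over $[z_0,z_1]$ and $[z_1,z_3]$.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
&$q_-$&$q_*$&$q_+$\\\hline
Linear&0.400&0.510&0.713\\
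CPL&0.284&0.338&0.413\\
JBP&0.202&0.224&0.241\\\hline
\end{tabular}
\end{center}
{\bf Table 4:} The coefficients in Theorem \ref{triangle}.

\begin{theorem}\label{triangle}
Let $V=0$, use the DESI DR2 BAO data, and take any of the three parametrizations.

(a) For every $\omega>0$, all models with $\chi^2\le43$ ($4\sigma$) have $w(0.51)<0$.

(b) For every $\omega\ge4\times10^4$, the $99\%$ region ${\cal C}(27.7)$ lies in the triangle
\[
w_0+q_*w_1<0,\qquad w_0+q_-w_1>-7.5,\qquad w_0+q_+w_1>-7.5 .
\]
\end{theorem}

\begin{proof}
(a) By (\ref{mono}), $K$ is non-increasing on any interval where $w\ge0$. Table 3 excludes $K_0\ge K_1$ and $K_1\ge K_3$. So $w$ is negative somewhere in $[0,z_1]$ and somewhere in $[z_1,z_3]$. It is monotone on $[0,z_3]$, hence $w(z_1)<0$.

(b) Put $B_i=K_i^{-2}$. Let $\phi_-$ and $\phi_+$ be the minimum and maximum of $\phi$ on $[0,z_4]$. By (\ref{bounds}), $\phi_-/\phi_+\ge e^{-0.015}$. If the part of $[z_i,z_j]$ where $w<0$ is an initial subinterval, integration of (\ref{mono}) gives
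\begin{equation}\label{lower}
\xi(z_i)\ge\phi_-(B_i-B_j),\qquad 1\le i<j .
\end{equation}
We also use $B_i-B_j\ge2(K_j-K_i)/K_j^3$ for $K_j\ge K_i$.

Suppose $w_1\le0$. Then $w(z_3)\le w(z_1)<0$. Beyond $z_3$, $w$ is either non-increasing, or first decreases and then increases. So (\ref{lower}) applies on $[z_3,z_4]$. From $\chi^2\le27.7$ we have $K_4-K_3\ge0.776$, $K_1\ge36.41$ and $K_4\le55.69$. Together with $\xi(z_1)\le\phi_+B_1$, this gives
\[
\frac{\xi(z_3)}{\xi(z_1)}\ge e^{-0.015}\,\frac{2K_1^2(K_4-K_3)}{K_4^3}>0.0119\,e^{-0.015}.
\]
The logarithm of the left side is $3(w_0+q_+w_1)\ln(1.934/1.51)$. Hence $w_0+q_-w_1\ge w_0+q_+w_1>-6$.

Suppose $w_1\ge0$. Then $w$ is non-decreasing on $[0,z_3]$, so (\ref{lower}) applies on $[z_1,z_3]$. Also $\xi$ decreases on $[0,z_1]$. So $B\ge\xi(z_0)/\phi_+$ on $[0,z_0]$, which gives $\xi(z_0)\le\phi_+B_0$. We have $K_3-K_1\ge1.91$, $K_0\ge33.17$ and $K_3\le50.18$. Therefore
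\[
\frac{\xi(z_1)}{\xi(z_0)}\ge e^{-0.015}\,\frac{2K_0^2(K_3-K_1)}{K_3^3}>0.0332\,e^{-0.015}.
\]
The logarithm of the left side is $3(w_0+q_-w_1)\ln(1.51/1.295)$. Hence $w_0+q_+w_1\ge w_0+q_-w_1>-7.5$.

Since $q_-<q_*<q_+$, the three half-planes meet in a bounded triangle.
\end{proof}

\section{Effect of the Self-interacting Potential}\label{potential}

The potential chosen in \cite{BiswasDebnath} is $V_0\phi^2$. If its amplitude is fitted, it can take the place of the DE fluid. We use two facts from \cite{DESI}. The best flat $\Lambda$CDM fit to the thirteen points has $\chi^2<11$. The tabulated errors and correlations give a total signal-to-noise ratio of about $380$, and all the $D_M$-$D_H$ correlations are negative. So changing each best-fit prediction by a fraction at most $\delta$ changes $\sqrt{\chi^2}$ by less than $400\delta$.

\begin{proposition}
Let $V=V_0\phi^2$ with $V_0\ge0$ free, and let $\omega\ge4\times10^4$. For the DESI DR2 BAO data and every parametrization (\ref{eos}), ${\cal C}(12)$ is the whole plane.
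\end{proposition}

\begin{proof}
Write the $\Lambda$CDM best fit as $H_\Lambda^2=Ma^{-3}+Ra^{-4}+U_0$. Solve (\ref{system}) with these constants, $X=0$, and $\phi=1$, $W=0$ at $z_4$. On $[0,z_4]$ we have $|\ln\phi|\le0.015$, so $S/\phi$ is within a factor $e^{\pm0.015}$ of $H_\Lambda^2$.

By (\ref{bounds}), $|W'|\le3\beta e^{0.0225}a^3H_\Lambda$. Since $a^2H_\Lambda$ increases with $a$, integration gives $0\le W\le3\beta e^{0.0225}a^3H_\Lambda$. Hence
\[
0\le\frac{W}{a^3\phi H}\le3\beta e^{0.045}<9.5\,\epsilon .
\]
The last equation of (\ref{system}) now gives $|\phi'/\phi|\le6.5/\omega$, so $|\ln\phi|\le7.9/\omega$. Also $(9.5\epsilon)^2<15.1/\omega$. The first equation then gives $|H_\Lambda/H-1|<12/\omega\le3\times10^{-4}$.

Thus $\chi^2_0<(\sqrt{11}+0.12)^2<12$. Theorem \ref{threshold}(c), whose proof does not use (G), completes the argument.
\end{proof}

The same estimates hold for $\nu=0$. That case is the massless theory with a fluid of $w=-1$, which proves the bound $\chi^2_{\min}<12$ used above.

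\section{Brief Summary}\label{summary}

In flat BD cosmology, one number decides whether the $(w_0,w_1)$ contours are open. It is the best fit among fluid-free histories that may be cut off in redshift or carry one kick of the scalar field. It is the same for the Linear and CPL parametrizations.

The open contours reported in \cite{BiswasDebnath} do occur in the full theory for the Stern data, but they are not a general feature of BD gravity. For a massless scalar, five DESI measurements close the contours beyond $5\sigma$ for every $\omega>0$ and all scalar initial data. They also force a negative EoS at $z=0.51$ at $4\sigma$. A quadratic potential of free amplitude opens the contours completely, because it makes the fluid unnecessary.

The results assume spatial flatness and concern the background expansion, with each measurement placed at its effective redshift. For the two data sets we have bounded $\chi^2_\infty$ rather than evaluated it, and we give no new best-fit values. The triangles of Theorem \ref{triangle} are much wider than numerical contours such as those of \cite{WangMota}. They supply what a finite scan cannot, namely a proof that no distant part of the confidence region lies outside them.

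\frenchspacing
\end{document}
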